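\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\bc}{\bar c}

\title{Classification of the freely generated vertex superalgebras of type $\mathcal W(1,2,\delta,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for every weight $\delta\ge1$, the vertex superalgebras freely generated by a current, a conformal vector and two oppositely charged primary fields of weight $\delta$ with non-zero two point function. For $\delta\le2$ we recover the four known families. For $\delta>2$ we show that there are exactly three algebras: two with $\delta=\frac52$ and central charge $61\pm30\sqrt5$, and one with $\delta=3$ and central charge $176$. All three are simple. The main tool is a system of difference equations for a single polynomial in two variables, obtained by inserting the Jacobi identity into three point functions of Verma modules.
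\end{abstract}

\section{Introduction}
Since Zamolodchikov's discovery of the $\mathcal W_3$-algebra \cite{Za}, it has been a basic problem to decide for which conformal weights a set of fields can close under the operator product expansion. When the weights are fixed and small, the Jacobi identity can be solved by direct computation, as in \cite{BFKNRV,Bo,KaW}. The size of this computation grows quickly with the weights, and few results hold for all weights at once.

De Sole and Kac \cite{DK} gave a rigorous foundation to this problem for freely generated vertex superalgebras, that is, for algebras without null fields. They showed that these are the enveloping algebras of non-linear Lie conformal superalgebras, and proposed to classify them. The main examples are the $\mathcal W$-algebras obtained by quantum Hamiltonian reduction \cite{KW}.

Two classification results are close to ours. Algebras generated by the Virasoro field, currents and fields of weight $\frac32$ were studied by Fradkin and Linetsky \cite{FL} and by De Sole \cite{D}. Bakalov and De Sole \cite{BD} removed the restriction on the weight for three generators: a current $J$ and two fields $G^\pm$ of charge $\pm1$, whose product closes on $J$ alone. They found a family of freely generated algebras, one in each degree, which begins with affine $\mathfrak{sl}_2$ at the critical level. The Virasoro field is not among their generators.

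In this paper we solve the corresponding problem for conformal algebras. The generators are $J$, the conformal vector $L$, and two primary fields $G^\pm$ of weight $\delta$. The $N=2$ superconformal algebra, the Bershadsky--Polyakov algebra \cite{Be,Po} and the subregular $\mathcal W$-algebra of $\mathfrak{sp}_4$ \cite{Fa} are of this type, with $\delta\le2$. The Feigin--Semikhatov algebras \cite{FS} contain such a pair $G^\pm$ for every $\delta$, but they need further generators of weights $3,\dots,2\delta-1$. As far as we know, it has been open for which $\delta>2$ the four fields can close by themselves.

Our results are the following. The two point function of $G^+$ and $G^-$ is assumed to be non-zero throughout.
\begin{itemize}
\item We classify these algebras for all $\delta\ge1$ and both parities of $G^\pm$ (Theorem \ref{main}). If $G^\pm$ are odd, only the $N=2$ algebra occurs. If $\delta>2$, there are exactly three algebras, with
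\[
(\delta,c)=(\tfrac52,\,61+30\sqrt5),\qquad(\tfrac52,\,61-30\sqrt5),\qquad(3,\,176).
\]
\item We prove that these three algebras are simple (Theorem \ref{simple}).
\item We show that allowing null fields gives no further algebra with $\delta>2$, unless the weight of $G^\pm$ for the coset Virasoro algebra is a zero of the Kac determinant (Corollary \ref{null}). The remaining algebras with null fields are not classified here.
\end{itemize}

The difficulty is that the operator product of $G^+$ and $G^-$ contains the Virasoro vacuum block up to level $2\delta-1$, for which we have no usable closed formula. We avoid computing it. We keep only one polynomial $P(s,\eta)$, the eigenvalue of a commutator of modes of $G^\pm$ on a lowest weight vector. The Jacobi identity gives difference equations for $P$ with two steps, $1$ and the inverse level of $J$. Two of these equations are invariant under translation of $\eta$. They can therefore be expanded in $\partial_\eta$ with $\delta$ as a parameter, and the first three orders decide the problem.

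\vspace{3mm}
The contents of the sections are as follows.

In Section \ref{basic}, we fix notation and state the known results that we use.

In Section \ref{ope}, we describe the operator product of $G^+$ and $G^-$, and reduce the existence of the algebra to the vanishing of certain vectors in a Verma module.

In Section \ref{diff}, we derive the difference equations and deduce necessary conditions on the parameters.

In Section \ref{class}, we construct the algebras, complete the classification and prove simplicity.

\section{Basic definitions and notation}
\label{basic}
\subsection{Freely generated vertex superalgebras}
We work over $\C$. For a vector $A$ of conformal weight $\Delta$ we write
\[
Y(A,z)=\sum_pA_{(p)}z^{-p-1}=\sum_rA_rz^{-r-\Delta},
\]
so that $A_r$ lowers weights by $r$. We extend $A\mapsto A_r$ linearly, and denote the translation operator by $\partial$. A vertex superalgebra is \emph{freely generated} by a set of vectors if the ordered, normally ordered monomials in these vectors and their derivatives form a basis.

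Let $R$ be a free $\C[\partial]$-module on finitely many generators, each with a parity and a weight in $\frac12\Z_{>0}$, and let $\mathcal T(R)$ be its tensor algebra. Consider a sesquilinear, skew-symmetric $\lambda$-bracket $R\otimes R\to\C[\lambda]\otimes\mathcal T(R)$. We assume that it is homogeneous of weight $-1$, where $\partial$ and $\lambda$ have weight $1$. The Wick formulas extend the bracket to $\mathcal T(R)$. Let $\mathcal M(R)\subset\mathcal T(R)$ be the span of the relations which interchange two adjacent factors in a normally ordered product \cite[Section 3]{DK}.

\begin{theorem}[\cite{DK}]
\label{PBW}
Suppose that the Jacobi identity holds modulo $\mathcal M(R)$ for every triple of generators. Then $\mathcal T(R)/\mathcal M(R)$, with the induced $\lambda$-bracket, is a vertex superalgebra freely generated by the generators of $R$.
\end{theorem}
The filtration conditions required in \cite{DK} follow here from homogeneity. Every vertex superalgebra strongly generated by vectors with the same brackets is a quotient of $\mathcal T(R)/\mathcal M(R)$.

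\subsection{Heisenberg and Virasoro modules}
Fix $x\in\C^\times$ and $\bc\in\C$. Let $\mathcal F_y$ be the Fock module for $[H_k,H_l]=xk\delta_{k+l,0}$ on which $H_0=y$. Let $\Vir^{\bc}$ be the universal Virasoro vertex algebra, with generator $T$, and let $M(\bc,\eta)$ be the Verma module of lowest weight $\eta$. We set
\[
U=\mathcal F_0\otimes\Vir^{\bc},\qquad L=T+\tfrac1{2x}H_{-1}^2\vac .
\]
A vector in a $U$-module has \emph{lowest weight} $(y,\eta)$ if it is killed by $H_k$ and $T_k$ for $k>0$, and $H_0,T_0$ act on it by $y,\eta$. A \emph{singular vector} is a non-zero lowest weight vector of positive level.

\begin{proposition}
\label{Vir}
\begin{enumerate}
\item {\rm\cite{FF}} The Virasoro module $\Vir^{\bc}$ is irreducible unless $\bc=1-6(p-q)^2/pq$ with coprime $p,q\ge2$. In that case it has a unique non-zero proper submodule, of lowest weight $(p-1)(q-1)$. In particular, $\Vir^{\bc}$ never has a singular vector of odd weight.
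\item {\rm\cite{FF,Wa}} In that case, if $\eta$ is the lowest weight of a module over the simple quotient, then $M(\bc,\eta)$ has singular vectors of levels $rs$ and $(p-r)(q-s)$ for some $0<r<p$ and $0<s<q$.
\item {\rm\cite{KR}} If $\bc>1$ and $\eta>0$, then $M(\bc,\eta)$ is irreducible.
\item {\rm\cite{FZ,Li}} For all $h,\eta,\eta'$, there is an intertwining operator from $M(\bc,h)\otimes M(\bc,\eta)$ to the contragredient of $M(\bc,\eta')$ whose matrix element on the three lowest weight vectors is non-zero.
\end{enumerate}
\end{proposition}

\section{The operator product expansions}
\label{ope}
\subsection{Algebras of type $(n,\epsilon)$}
Throughout the paper, $n\ge2$ is an integer, $\epsilon=\pm1$, and
\[
\delta=n/2,\qquad N=n-1 .
\]
\begin{definition}
\label{type}
A non-zero vertex superalgebra $V$ with conformal vector $L$ is {\rm of type $(n,\epsilon)$} if it is strongly generated by $L$ and primary vectors $J,G^+,G^-$ of weights $1,\delta,\delta$ such that
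\[
J_0G^\pm=\pm G^\pm,\qquad G^+_{(N)}G^-=\vac .
\]
Here $J$ is even, and $G^\pm$ are even if $\epsilon=1$ and odd if $\epsilon=-1$. We call $V$ {\rm free} if it is freely generated by these four vectors.
\end{definition}
If $V$ is simple, its invariant bilinear form is non-degenerate, and the condition on $G^+_{(N)}G^-$ is only a normalization.

Let $V$ be of type $(n,\epsilon)$, with central charge $c$. We call the eigenvalue of $J_0$ the \emph{charge}. A vector of charge $j$ has weight at least $|j|\delta$. Hence $G^\pm_{(p)}G^\pm=0$ for $p\ge0$, and $J_kG^\pm=0$ for $k>0$. Vectors of charge $0$ and weight less than $n$ lie in the subalgebra generated by $J$ and $L$. This applies to
\[
u_k=G^+_{(N-k)}G^-\qquad(0\le k\le N),
\]
which has weight $k$. We put $u_k=0$ for $k<0$.

Write $u_1=xJ$. Since $J_1u_1=u_0=\vac$, we have $x\ne0$ and $J_1J=x^{-1}\vac$. We set
\[
H=xJ,\qquad\bc=c-1,\qquad h=\frac{n-x}2 .
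\]
Then $V$ is a $U$-module, and $G^\pm$ has lowest weight $(\pm x,h)$.

All power series in $z$ below are taken modulo $z^n$. Commuting $H_k$ and $L_k$ through the modes of $G^+$, we find that $u(z)=\sum u_kz^k$ satisfies
\begin{equation}
\label{Wardu}
H_ku(z)=xz^ku(z),\qquad L_ku(z)=z^k\bigl(z\partial_z+\delta(k-1)\bigr)u(z)\qquad(k\ge1).
\end{equation}

\begin{definition}
An {\rm OPE datum} consists of $x\in\C^\times$, $\bc\in\C$, and vectors $u_0=\vac,u_1,\dots,u_N\in U$ of weights $0,1,\dots,N$ which satisfy \eqref{Wardu}.
\end{definition}

Set $E(z)=\exp\bigl(\sum_{k\ge1}H_{-k}z^k/k\bigr)$. The series $E(z)\vac$ satisfies \eqref{Wardu} with $x/2$ in place of $\delta$. Therefore \eqref{Wardu} is equivalent to $u(z)=E(z)v(z)$, where $v(z)=\sum v_kz^k$ has coefficients in $\Vir^{\bc}$ and
\begin{equation}
\label{Wardv}
T_kv(z)=z^k\bigl(z\partial_z+h(k-1)\bigr)v(z)\qquad(k\ge1).
\end{equation}
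We have $v_0=\vac$ and $v_1=0$. For $n\ge3$ we define $\rho$ by $v_2=\rho T$. Then \eqref{Wardv} gives
\begin{equation}
\label{rho}
\rho\,\bc=2h .
\end{equation}

\begin{lemma}
\label{sym}
Every OPE datum satisfies $e^{z\partial}v(-z)=v(z)$.
\end{lemma}
\begin{proof}
We have $e^{-z\partial}T_ke^{z\partial}=\sum_{j=-1}^k\binom{k+1}{j+1}z^{k-j}T_j$. Together with
\[
\sum_{j=0}^k(-1)^j\binom{k+1}{j+1}=1,\qquad\sum_{j=1}^k(-1)^j(j-1)\binom{k+1}{j+1}=k-1,
\]
this shows that $e^{z\partial}v(-z)$ also satisfies \eqref{Wardv}. Suppose that $w(z)=v(z)-e^{z\partial}v(-z)$ is non-zero. Its first non-zero coefficient $w_k$ is then a singular vector. Since $e^{z\partial}w(-z)=-w(z)$, the weight $k$ is odd. This contradicts Proposition \ref{Vir}(1).
\end{proof}

\subsection{The Jacobi identity}
Fix an OPE datum. Let $R_\pm$ be the free $\C[\partial]$-module on $H,L,G^\pm$, with the brackets described above and $[G^\pm{}_\lambda G^\pm]=0$. These brackets are linear and define a freely generated vertex superalgebra $V_\pm$. The part of $V_+$ of charge $0$ is $U$, and the part of charge $1$ is
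\[
M=\mathcal F_x\otimes M(\bc,h).
\]
For $p,q\ge0$ we define a vector of level $n-2-p-q$ in $M$ by
\[
X_{p,q}=G^+_{(p)}u_{N-q}-\epsilon\,G^+_{(q)}u_{N-p}.
\]
We call the datum \emph{admissible} if all $X_{p,q}$ vanish.

\begin{proposition}
\label{crit}
An OPE datum comes from a free algebra of type $(n,\epsilon)$ if and only if it is admissible. The datum determines the algebra.
\end{proposition}
\begin{proof}
A free algebra contains $V_+$, and there $X_{p,q}=[G^+_{(p)},G^+_{(q)}]G^-=0$. It is determined by the brackets of its generators.

Conversely, take an admissible datum and let $R=R_++R_-$. Choose homogeneous lifts of the $u_k$ to tensors in $H,L$ and their derivatives. Set $[G^+{}_\lambda G^-]=\sum_qu_{N-q}\lambda^q/q!$, and define $[G^-{}_\lambda G^+]$ by skew-symmetry.

We check the hypothesis of Theorem \ref{PBW}. Only the triples containing both $G^+$ and $G^-$ need attention. For such a triple, each term of the Jacobi identity lies in $\mathcal T(R_+)$ or $\mathcal T(R_-)$, according to the total charge. The Wick formulas used to compute it involve only the brackets of that $R_\pm$. So it suffices to check the identity in $V_\pm=\mathcal T(R_\pm)/\mathcal M(R_\pm)$. By skew-symmetry, the order of the triple is then irrelevant.

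For $(H,G^+,G^-)$ and $(L,G^+,G^-)$, the identity follows from \eqref{Wardu}, homogeneity and sesquilinearity. For $(G^+,G^+,G^-)$, it says that $X_{p,q}=0$.

It remains to treat $(G^-,G^-,G^+)$. Let $\theta:V_+\to V_-$ be the isomorphism given by $H\mapsto-H$, $L\mapsto L$, $G^+\mapsto G^-$. In the polynomial ring $\mathcal F_0$ we have $E(z)\vac=\exp\int_0^ze^{t\partial}H\,dt$. Hence $e^{z\partial}E(-z)\vac=\theta E(z)\vac$. By Lemma \ref{sym},
\[
\sum_kG^-_{(N-k)}G^+z^k=\epsilon(-1)^ne^{z\partial}u(-z)=\epsilon(-1)^n\theta u(z).
\]
So the last identity is, up to sign, $\theta X_{p,q}=0$.
\end{proof}

\section{Difference equations}
\label{diff}
\subsection{The polynomial $P(s,\eta)$}
Fix an OPE datum. The zero mode of $v_k$ acts on a vector of lowest weight $(y,\eta)$ by a polynomial $F_k(\eta)$ of degree at most $k/2$. The zero mode of $u(z)$ acts on it by $(1+z)^yF(z,\eta)$, where $F(z,\eta)=\sum_kF_k(\eta)z^k$. For $r\in\Z$ and $b,s\in\C$ we set
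\begin{align*}
\Gamma_r(b)&=\operatorname{Res}_z z^{-n}(1+z)^{b+\delta-1}u(z)_r,\\
P(s,\eta)&=\operatorname{Res}_z z^{-n}(1+z)^{s+\delta-1}F(z,\eta).
\end{align*}
The operators $\Gamma_r(b)$ act on every $U$-module, and $\Gamma_0(b)$ acts on a vector of lowest weight $(y,\eta)$ by $P(y+b,\eta)$. In an algebra of type $(n,\epsilon)$, the commutator formula reads
\begin{equation}
\label{comm}
[G^+_b,G^-_{r-b}]=\Gamma_r(b)\qquad(b\in\delta+\Z).
\end{equation}

\begin{lemma}
\label{P}
If $\deg s=1$ and $\deg\eta=2$, then $P$ has degree $N$. The coefficient of $s^N$ is $1/N!$, and for $n\ge3$ the coefficient of $s^{N-2}\eta$ is $\rho/(N-2)!$. Moreover $P(-s,\eta)=(-1)^NP(s,\eta)$.
\end{lemma}
\begin{proof}
The first assertions follow from $P=\sum_k\binom{s+\delta-1}{N-k}F_k(\eta)$. If $A$ has weight $k$, the zero mode of $e^{z\partial}A$ is $(1+z)^{-k}A_0$. So Lemma \ref{sym} says that $F(z,\eta)$ is invariant under $z\mapsto-z/(1+z)$. This substitution in the residue gives the last assertion.
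\end{proof}

We define $\alpha$ and $\beta$ by
\begin{equation}
\label{ab}
\begin{aligned}
\alpha(s,\eta)&=P(s+1,\eta)-P(s,\eta),\\
2\eta\,\beta(s,\eta)&=(\delta-1-s)P(s+1,\eta)+(\delta+s)P(s,\eta).
\end{aligned}
\end{equation}
By Lemma \ref{P}, $\beta(-1-s,\eta)=(-1)^N\beta(s,\eta)$.

\begin{lemma}
\label{level1}
The function $\beta$ is a polynomial. Let $\eta\ne0$, and let $K$ be the tensor product of $\mathcal F_y$ with $M(\bc,\eta)$ or with its contragredient. Let $w\in K$ be a lowest weight vector of level zero and $w^*$ the dual vector. Then
\begin{align*}
\Gamma_{-1}(b)w&=\bigl(\alpha(y+b,\eta)H_{-1}+\beta(y+b,\eta)T_{-1}\bigr)w,\\
w^*\circ\Gamma_1(b+1)&=w^*\circ\bigl(\alpha(y+b,\eta)H_1+\beta(y+b,\eta)T_1\bigr).
\end{align*}
\end{lemma}
\begin{proof}
From \eqref{Wardu} and the commutator formula we get
\begin{gather*}
[H_k,u(z)_r]=x\bigl((1+z)^k-1\bigr)u(z)_{r+k},\\
[L_1,u(z)_r]=\bigl((1+z)z\partial_z-r-1\bigr)u(z)_{r+1},\\
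[L_{-1},u(z)_r]=(1-r-z\partial_z)u(z)_{r-1}.
\end{gather*}
Taking residues and integrating by parts, we obtain for $k=\pm1$
\begin{align*}
[H_k,\Gamma_r(b)]&=x\bigl(\Gamma_{r+k}(b+k)-\Gamma_{r+k}(b)\bigr),\\
[L_k,\Gamma_r(b)]&=\bigl((\delta-1)k-b\bigr)\Gamma_{r+k}(b+k)+\bigl((\delta-1)k+b-r\bigr)\Gamma_{r+k}(b).
\end{align*}
The level one subspace of $K$ has basis $H_{-1}w$, $T_{-1}w$. Applying $H_1$ and $L_1$ to $\Gamma_{-1}(b)w$ gives the first formula. Evaluating on $H_{-1}w$ and $L_{-1}w$ gives the second. In a Verma module the coordinates of $\Gamma_{-1}(b)w$ are polynomial in $b$ and $\eta$, so $\beta$ is a polynomial.
\end{proof}

\subsection{Three point functions}
\begin{proposition}
\label{eqs}
Suppose that the datum is admissible, and put $\eta'=\eta-s-\frac x2$. Then the following polynomial identities hold:
\begin{gather}
(1-\epsilon)\bigl(P(s,\eta)-P(s+x,\eta')\bigr)=0,\label{E0}\\
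P(s+1,\eta)-P(s+1+x,\eta')=\epsilon\bigl((\delta+s)\beta(s,\eta)-x\alpha(s,\eta)\bigr),\label{E1}\\
\begin{split}
x\alpha(s+x,\eta')&+(\delta-s-x)\beta(s+x,\eta')\\
&=\epsilon\bigl(x\alpha(s-1,\eta)-(\delta+s)\beta(s-1,\eta)\bigr).
\end{split}\label{E2}
\end{gather}
\end{proposition}
\begin{proof}
We may assume $\eta\eta'\ne0$. Tensor the operator of Proposition \ref{Vir}(4) with the Heisenberg intertwining operator. This gives an intertwining operator $\mathcal Y$ by which $M$ maps $\mathcal F_0\otimes M(\bc,\eta)$ to $\mathcal F_x\otimes M(\bc,\eta')^*$. Write $\mathcal Y(G^+,z)=\sum_{a\in s+\Z}e_az^{-a-\delta}$. We denote by $\langle\,\cdot\,\rangle$ the matrix element between the vectors of level zero, normalized by $\langle e_s\rangle=1$.

For $A\in U$ we have
\[
[e_a,A_r]=\sum_{p\ge0}\binom{a+\delta-1}p(G^+_{(p)}A)_{a+r}.
\]
This follows from the usual formula for $[A_r,e_a]$ and skew-symmetry, by the identity $\sum_j(-1)^j\binom kj\binom{k+t-j}{p-j}=\binom tp$, which holds for complex $t$. Multiply the modes of $X_{p,q}=0$ by $\binom{a+\delta-1}p\binom{b+\delta-1}q$ and sum over $p,q$. The result is
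\begin{equation}
\label{Jac}
[e_a,\Gamma_{s-a}(b)]=\epsilon\,[e_b,\Gamma_{s-b}(a)]\qquad(a,b\in s+\Z).
\end{equation}
From $[H_k,e_a]=xe_{a+k}$ and $[L_k,e_a]=((\delta-1)k-a)e_{a+k}$ we find
\begin{align*}
\langle e_{s+1}H_{-1}\rangle&=-x,&\langle e_{s+1}T_{-1}\rangle&=\delta+s,\\
\langle H_1e_{s-1}\rangle&=x,&\langle T_1e_{s-1}\rangle&=\delta-s-x.
\end{align*}
Now take the matrix element of \eqref{Jac} for $(a,b)=(s,s)$, $(s,s+1)$ and $(s-1,s+1)$. By Lemma \ref{level1}, these are \eqref{E0}, \eqref{E1} and \eqref{E2}.
\end{proof}

\subsection{Odd generators}
\begin{proposition}
\label{odd}
An admissible datum with $\epsilon=-1$ has $n=3$, $\rho=x$ and $\bc=3/x-1$.
\end{proposition}
\begin{proof}
The substitution $(s,\eta)\mapsto(s+x,\eta')$ preserves $\eta+s^2/2x$. So \eqref{E0} gives $P=p(\eta+s^2/2x)$ for a polynomial $p$. By Lemma \ref{P}, $N$ is even and $\deg p=N/2\ge1$. At $s=-\delta$, equation \eqref{E1} becomes
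\[
p(\ell+1)-p(\ell)=x\bigl(p(\ell+\tfrac N{2x})-p(\ell)\bigr),\qquad\ell=\eta+\tfrac{(1-\delta)^2}{2x}.
\]
The leading coefficients give $N=2$. Then $P=s^2/2+\rho\eta-1/8$, so $\rho=x$. The value of $\bc$ follows from \eqref{rho}.
\end{proof}

\subsection{Even generators}
In this subsection the datum is admissible, $\epsilon=1$ and $n\ge3$.

We first simplify \eqref{E2}. Apply \eqref{E1} at $(s-1,\eta)$ and at $(-1-s-x,\eta')$. Using the parity of $P$ and $\beta$, we get
\begin{align*}
(\delta+s-1)\beta(s-1,\eta)-x\alpha(s-1,\eta)&=P(s,\eta)-P(s+x,\eta'+1),\\
(\delta-1-s-x)\beta(s+x,\eta')+x\alpha(s+x,\eta')&=P(s+x,\eta')-P(s,\eta+1).
\end{align*}
Adding these and using \eqref{E2} gives
\begin{equation}
\label{E3}
\begin{split}
\beta(s+x,\eta')+\beta(s-1,\eta)={}&P(s+x,\eta'+1)-P(s+x,\eta')\\
&+P(s,\eta+1)-P(s,\eta).
\end{split}
\end{equation}

Let $m$ be the degree of $P$ in $\eta$. We write
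\[
P=C\sum_{k=0}^mf_k(s)\frac{\eta^{m-k}}{(m-k)!},\qquad
\beta=C\sum_{k=1}^mg_k(s+\tfrac12)\frac{\eta^{m-k}}{(m-k)!},
\]
where $C\ne0$ and $f_0$ is monic. All $f_k$ and $g_k$ have parity $(-1)^N$. Put $f=\sum f_k\tau^k$ and $g=\sum g_k\tau^k$. The variable $\tau$ stands for $\partial_\eta$ acting on $\eta^m/m!$. Thus a translation of $\eta$ becomes multiplication by an exponential in $\tau$, modulo $\tau^{m+1}$.

We use the notation
\begin{gather*}
\sigma=s+\tfrac12,\qquad t=s+\tfrac x2,\qquad\mu=x(x+1),\qquad\nu=2x+1,\\
(\mathcal Dp)(\sigma)=p(\sigma+\tfrac\nu2)-(1+x)p(\sigma+\tfrac12)+xp(\sigma-\tfrac12).
\end{gather*}
Modulo $\tau^{m+1}$, equations \eqref{E1} and \eqref{E3} become
\begin{gather}
\mathcal Df=(1-e^{-\tau t})f(\sigma+\tfrac\nu2)-(\sigma+\tfrac N2)g(\sigma),\label{A}\\
\begin{split}
e^{-\tau t/2}g(t+\tfrac{x+1}2)&+e^{\tau t/2}g(t-\tfrac{x+1}2)\\
&=(e^\tau-1)\bigl(e^{-\tau t/2}f(t+\tfrac x2)+e^{\tau t/2}f(t-\tfrac x2)\bigr).
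\end{split}\label{B}
\end{gather}
The definition \eqref{ab} of $\beta$ gives, for $0\le k<m$,
\begin{equation}
\label{C}
2(m-k)g_{k+1}(\sigma)=(\tfrac N2-\sigma)f_k(\sigma+\tfrac12)+(\tfrac N2+\sigma)f_k(\sigma-\tfrac12).
\end{equation}
The operator $\mathcal D$ kills linear polynomials. If $\mu\ne0$, it lowers every higher degree by exactly two. We will need
\[
\mathcal Ds^2=\mu,\qquad\mathcal Ds^3=\mu(3\sigma+\tfrac\nu2),\qquad
\mathcal Ds^4=\mu\bigl(6\sigma^2+2\nu\sigma+\tfrac{\nu^2+1}4\bigr).
\]

\begin{lemma}
\label{lead}
Let $d\in\{0,1\}$ be congruent to $N$ modulo $2$. Then $x\ne-1$, $N=2m+d$, $f_0=s^d$, $g_1=\sigma^d$ and $\deg f_k\le2k+d$.
\end{lemma}
\begin{proof}
Suppose $x=-1$. Then $h\ne0$, so $\rho\ne0$ by \eqref{rho}, and $m\ge1$. Since $\mathcal D=0$, the coefficient of $\tau$ in \eqref{A} reads
\[
(\sigma+\tfrac N2)g_1(\sigma)=(\sigma-1)f_0(\sigma-\tfrac12).
\]
As $f_0$ and $g_1$ have a definite parity, the subleading coefficients give $N=-2-\deg f_0$. This is absurd, so $\mu\ne0$.

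The constant term of \eqref{A} is $\mathcal Df_0=0$, whence $f_0=s^d$. Since $P$ has degree $N\ge2$ in $s$, we have $m\ge1$. By \eqref{C}, $g_1=\frac{N-d}{2m}\sigma^d$. The coefficient of $\tau$ in \eqref{A} is
\begin{equation}
\label{A1}
\mathcal Df_1=t(\sigma+\tfrac\nu2)^d-(\sigma+\tfrac N2)g_1 .
\end{equation}
By parity, the left side cannot have degree $d+1$. Hence $N-d=2m$. The bound on $\deg f_k$ follows from Lemma \ref{P}.
\end{proof}

From now on, $a$ denotes the coefficient of $s^{2+d}$ in $f_1$. If $m\ge2$, then $b$ denotes the coefficient of $s^{4+d}$ in $f_2$.

\begin{proposition}
\label{nodd}
If $n$ is odd, one of the following holds:
\begin{enumerate}
\item $n=3$, $x\ne3$ and $\rho=x(x+1)/(x-3)$;
\item $n=5$, $x^2+10x+5=0$ and $\rho=(1-x^2)/6h$.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $d=0$ and $f_1=as^2+a'$. Equation \eqref{A1} gives $\mu a=-h$. If $n=3$, Lemma \ref{P} gives $Ca=\frac12$ and $C=\rho$, which is the first case.

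Let $n\ge5$, so that $m\ge2$, and write $f_2=bs^4+b's^2+b''$. By \eqref{C}, $g_2=a\sigma^2+\gamma$ with $(N-2)\gamma=N(a'+\frac a4)$. The coefficient of $\tau^2$ in \eqref{B} gives $\gamma=a'+\frac12-\frac{a\nu}4$. Eliminating $a'$, we find
\begin{equation}
\label{gamma}
\gamma=\frac{N(x+h)}{4x}.
\end{equation}
The coefficient of $\tau^2$ in \eqref{A} is
\begin{equation}
\label{A2}
\mu b\bigl(6\sigma^2+2\nu\sigma+\tfrac{\nu^2+1}4\bigr)+\mu b'
=tf_1(\sigma+\tfrac\nu2)-\tfrac{t^2}2-(\sigma+\tfrac N2)(a\sigma^2+\gamma),
\end{equation}
where $t=\sigma+\frac{x-1}2$. The coefficients of $\sigma^2$ and $\sigma$ give
\[
6\mu b=(a\nu-\tfrac12)-ah,\qquad2\nu\mu b=x(a\nu-\tfrac12).
\]
Substitute $a=-h/\mu$. Eliminating first $a\nu-\frac12$ and then $b$, we obtain
\begin{gather}
2(x^2-1)\mu b=h^2,\label{b}\\
Q:=3x^2+(N^2-1)(2x+1)=0.\label{Q}
\end{gather}
By \eqref{Q}, $x$ is real and negative, so $h\ne0$ and $x^2\ne1$. If $n=5$, Lemma \ref{P} gives $\rho=a/12b=(1-x^2)/6h$. This is the second case.

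Suppose now that $n\ge7$, so that $m\ge3$. By \eqref{C}, $g_3=b\sigma^4+\gamma'\sigma^2+\gamma''$ with
\[
(N-4)\gamma'=(N-2)b'+(\tfrac32N-1)b .
\]
The coefficient of $\tau^3t^2$ in \eqref{B}, divided by $2$, is
\[
\tfrac18-\tfrac{x+1}2a+\tfrac32(x+1)^2b+\gamma'=\tfrac18-\tfrac x2a+\tfrac32x^2b+b'+\tfrac a2 .
\]
Eliminating $\gamma'$ gives
\[
2b'=(N-4)(a-\tfrac32\nu b)-(\tfrac32N-1)b .
\]
On the other hand, \eqref{A2} at $t=0$ reads
\[
\mu b'+\mu b\,(\tfrac12x^2-x+3)+h\bigl(\tfrac14a(1-x)^2+\gamma\bigr)=0 .
\]
Insert the values of $b'$ and $a$, together with \eqref{gamma} and \eqref{b}, and divide by $-h/4$. We get
\[
N-8+h\,\frac{(2N-13)x^2+(3N-10)x+N-1}{x(x^2-1)}=0 .
\]
Since $2h=N+1-x$, multiplication by $2x(x^2-1)$ turns this into
\[
(1-x)Q+2(N-4)\,x\bigl((2N+1)x+N-1\bigr)=0 .
\]
Hence $x=-\frac{N-1}{2N+1}$. But then $2x+1>0$ and $Q>0$, contradicting \eqref{Q}.
\end{proof}

\begin{proposition}
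\label{neven}
If $n\ge4$ is even, one of the following holds:
\begin{enumerate}
\item $n=4$, $x\ne1$ and $\rho=\frac{x(x+1)}{3(x-1)}$;
\item $n=6$, $x=-\frac12$ and $\rho=\frac{13}{350}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $d=1$ and $f_1=as^3+a's$. The two coefficients of \eqref{A1} give
\[
6\mu a=3x+1-n,\qquad\nu\,(2\mu a-x+1)=0 .
\]
So $(n-4)\nu=0$. If $n=4$, Lemma \ref{P} gives $Ca=\frac16$ and $C=\rho$, which is the first case.

Let $n\ge6$. Then $x=-\frac12$ and $a=(2n+1)/3$. The even and odd parts of \eqref{A} in $\sigma$ are
\begin{align}
\sigma g(\sigma)&=e^{3\tau/4}\sinh(\tau\sigma)f(\sigma),\label{ev}\\
\tfrac N2g(\sigma)&=\tfrac12\bigl(f(\sigma+\tfrac12)+f(\sigma-\tfrac12)\bigr)-e^{3\tau/4}\cosh(\tau\sigma)f(\sigma).\label{od}
\end{align}
By \eqref{ev}, equation \eqref{B} becomes $K(t)f(t+\frac14)+K(-t)f(t-\frac14)\equiv0$ modulo $\tau^{m+1}$, where
\begin{align*}
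K(t)&=e^{(3/4-t/2)\tau}\,\frac{\sinh\tau(t+\frac14)}{t+\frac14}-(e^\tau-1)e^{\tau t/2}\\
&=-(t-\tfrac14)\bigl(\tau^2+(\tfrac12-\tfrac t6)\tau^3\bigr)+O(\tau^4).
\end{align*}
The coefficient of $\tau^3$ in this equation is $(\frac13-a)\,t\,(t^2-\frac1{16})$, which is non-zero. Therefore $m=2$ and $n=6$.

Now $a=\frac{13}3$, and $g_2=f_1+\frac34\sigma$ by \eqref{ev}. The coefficient of $\tau^2\sigma^3$ in \eqref{od} is $\frac52a=\frac52b-\frac34a-\frac12$. Thus $b=\frac{35}6$, and Lemma \ref{P} gives $\rho=a/20b=\frac{13}{350}$.
\end{proof}

\section{The classification}
\label{class}
\subsection{Construction of the algebras}
The next lemma is a form of the principle, used in \cite{Bo,Za}, that crossing symmetry of the four point function implies the Jacobi identity up to null fields.

\begin{lemma}
\label{cross}
For an OPE datum, define $\pi_k$ by $\sum_k\pi_kz^k=(1-z)^xF(-z,h)$. Suppose that $M(\bc,h)$ has no singular vector of level at most $n-2$, and that
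\begin{equation}
\label{pal}
\pi_k=\epsilon\,\pi_{n-k}\qquad(1\le k\le n-1).
\end{equation}
Then the datum is admissible.
\end{lemma}
\begin{proof}
By \eqref{Wardu}, $H_kX_{p,q}$ and $L_kX_{p,q}$ are linear combinations of $X_{p+k,q}$ and $X_{p,q+k}$ for $k\ge1$. So a non-zero $X_{p,q}$ with $p+q$ maximal is a lowest weight vector of $M$. By assumption its level is zero, that is, $p+q=n-2$. Skew-symmetry gives
\[
G^+_{(p)}u_{p+1}=(-1)^{p+1}(u_{p+1})_0\,G^+=\pi_{p+1}G^+ .
\]
Hence $X_{p,q}=(\pi_{p+1}-\epsilon\pi_{q+1})G^+=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{main}
Let $n\ge2$. A free algebra of type $(n,\epsilon)$ with parameter $x\in\C^\times$ and central charge $c$ exists if and only if $(n,\epsilon,x,c)$ appears in the following table. It is unique up to isomorphism.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
n&\epsilon&x&c&\rho\\\hline
2&+1&\text{arbitrary}&\text{arbitrary}&\\
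3&-1&\text{arbitrary}&3/x&x\\
3&+1&x\ne-1,3&1-\frac{(x-3)^2}{x(x+1)}&\frac{x(x+1)}{x-3}\\
4&+1&x\ne\pm1&1-\frac{3(x-1)(x-4)}{x(x+1)}&\frac{x(x+1)}{3(x-1)}\\\hline
5&+1&-5\pm2\sqrt5&61\pm30\sqrt5&\frac{1-x^2}{3(5-x)}\\
6&+1&-\frac12&176&\frac{13}{350}
\end{array}
\]
\end{theorem}
\begin{proof}
By Proposition \ref{crit}, we have to classify the admissible data. Necessity follows from Propositions \ref{odd}, \ref{nodd} and \ref{neven}, Lemma \ref{lead} and \eqref{rho}.

For uniqueness, consider two different solutions of \eqref{Wardv} with the same $x$, $\bc$ and $\rho$. They first differ by a singular vector of $\Vir^{\bc}$ of weight $k$, with $3\le k\le N$. By Proposition \ref{Vir}(1), there is no such vector for $k=3$, and none at all for $\bc=60\pm30\sqrt5$ or $\bc=175$.

We turn to existence. Let $\Lambda=T_{-2}T-\frac3{10}\partial^2T$. For $n\ge5$ put $\rho'=\rho(5h+1)/(5\bc+22)$. Modulo $z^n$, we set
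\begin{equation}
\label{v}
v(z)=\vac+\rho\Bigl(z^2+\frac{z^3}2\partial+\frac{3z^4}{20}\partial^2+\frac{z^5}{30}\partial^3\Bigr)T
+\rho'\Bigl(z^4+\frac{z^5}2\partial\Bigr)\Lambda .
\end{equation}
It is enough to check \eqref{Wardv} for $T_1$ and $T_2$. This follows from \eqref{rho}, $T_1\Lambda=0$ and $T_2\Lambda=(\bc+\frac{22}5)T$. The zero mode of $\Lambda$ acts on a lowest weight vector by $\eta(\eta+\frac15)$. Hence
\begin{equation}
\label{F}
F(z,\eta)=1+\varphi_1(\eta)\frac{z^2}{1+z}+\varphi_2(\eta)\frac{z^4}{(1+z)^2},
\end{equation}
where $\varphi_1(\eta)=\rho\eta$ and $\varphi_2(\eta)=\rho'\eta(\eta+\frac15)-\frac1{10}\rho\eta$. It follows that
\[
\sum_k\pi_kz^k=(1-z)^x+\varphi_1(h)z^2(1-z)^{x-1}+\varphi_2(h)z^4(1-z)^{x-2}.
\]

For $n=2$, the hypotheses of Lemma \ref{cross} hold trivially.

For $n=3,4$, condition \eqref{pal} follows from the table and
\[
\pi_1=-x,\qquad\pi_2=\tbinom x2+\rho h,\qquad\pi_3=-\tbinom x3+(1-x)\rho h .
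\]
If $-1<x<0$, then $h>0$, and $\bc>1$ when $n=4$. So Lemma \ref{cross} applies for these $x$. The coordinates of $X_{p,q}$ in the monomial basis of $M$ are rational functions of $x$, regular at all the values allowed in the table. Therefore they vanish at all these values.

For $n=5$ and $x=-5+2\sqrt5$, we have $h=5-\sqrt5$ and
\begin{gather*}
\varphi_1(h)=\frac{10\sqrt5-22}3,\qquad\varphi_2(h)=\frac{919-411\sqrt5}6,\\
\pi_1=\pi_4=5-2\sqrt5,\qquad\pi_2=\pi_3=\frac{53-23\sqrt5}3 .
\end{gather*}
For $n=6$, we have $h=\frac{13}4$ and
\[
\varphi_1(h)=\frac{169}{1400},\quad\varphi_2(h)=-\frac{13}{3200},\quad
\pi_1=\pi_5=\frac12,\quad\pi_2=\pi_4=\frac{347}{700}.
\]
In both cases $\bc>1$ and $h>0$. So the datum is admissible, by Proposition \ref{Vir}(3) and Lemma \ref{cross}. The case $x=-5-2\sqrt5$ follows by Galois conjugation.
\end{proof}

\begin{remark}
By uniqueness, the first four rows are the known algebras:
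\begin{itemize}
\item the tensor product of $V^k(\mathfrak{sl}_2)$ with a Virasoro algebra, where $x=2/k$;
\item the $N=2$ superconformal algebra;
\item the Bershadsky--Polyakov algebra, where $x=3/(2k+3)$;
\item the subregular $\mathcal W$-algebra of $\mathfrak{sp}_4$, where $x=1/(k+2)$.
\end{itemize}
In the last two rows, the singular part of $Y(G^+,z)G^-$ is that of $z^{-n}E(z)v(z)$, with $v(z)$ given by \eqref{v}.
\end{remark}

\subsection{Simplicity}
The following argument uses the finite-dimensional top spaces of shifted gradings, as in the study of the Bershadsky--Polyakov algebra in \cite{Ar}.

\begin{theorem}
\label{simple}
The three free algebras with $n\ge5$ are simple.
\end{theorem}
\begin{proof}
An automorphism of $\C$ which changes the sign of $\sqrt5$ exchanges the two algebras with $n=5$. So we may assume that $x=-5+2\sqrt5$ or $x=-\frac12$. Then $x<0$ and $\rho,\rho'>0$.

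By \eqref{F},
\[
P(s,\eta)=\binom{s+\delta-1}N+\varphi_1(\eta)\binom{s+\delta-2}{N-2}+\varphi_2(\eta)\binom{s+\delta-3}{N-4}.
\]
Let $s\ge\delta-1$ and $\eta>0$. The first binomial coefficient is non-negative. The other two are $\frac12(s^2-\frac14)$ and $1$ for $n=5$, and $\frac16s(s^2-1)$ and $s$ for $n=6$. So the third is positive, and the second is at least half of the third. Since $\varphi_2>-\varphi_1/10$, we obtain
\begin{equation}
\label{pos}
P(s,\eta)>0\qquad(s\ge\delta-1,\ \eta>0).
\end{equation}

Let $I$ be a non-zero proper ideal. It is graded by the weight $w$ and the charge $j$, and on $I$ we have $w>0$ and $w\ge|j|\delta$. Let $b=\pm(\delta-1)$. Since $w+bj\ge w/\delta$, the operator $L_0+bJ_0$ has a least eigenvalue on $I$, and the eigenspace $I_b$ is finite-dimensional.

The modes $G^+_b$ and $G^-_{-b}$ preserve $I_b$, and the positive modes of $H$ and $L$ kill it. By \eqref{comm}, the commutator $[G^+_b,G^-_{-b}]$ acts on the $(w,j)$-component of $I_b$ by $P(xj+b,\eta)$, where $\eta=w-xj^2/2>0$. The trace of this commutator on $I_b$ is zero.

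Suppose that $(w,j)$ occurs in $I_{\delta-1}$ and $(w',j')$ occurs in $I_{1-\delta}$. Minimality gives
\[
w+(\delta-1)j\le w'+(\delta-1)j',\qquad w'-(\delta-1)j'\le w-(\delta-1)j,
\]
and hence $j\le j'$. So either all charges in $I_{\delta-1}$ are non-positive, or all charges in $I_{1-\delta}$ are positive.

In the first case $xj+b\ge\delta-1$ on $I_{\delta-1}$, and all eigenvalues of the commutator are positive by \eqref{pos}. In the second case $xj+b\le1-\delta$ on $I_{1-\delta}$, and all eigenvalues have sign $(-1)^N$ by \eqref{pos} and Lemma \ref{P}. Both cases contradict the vanishing of the trace.
\end{proof}

\subsection{Algebras with null fields}
\begin{corollary}
\label{null}
Let $V$ be of type $(n,\epsilon)$, not necessarily free. Suppose that $M(c-1,\frac{n-x}2)$ has no singular vector of level at most $n-2$. Then $V$ is a quotient of an algebra in Theorem \ref{main}. If $n\ge5$, then $V$ is one of the three algebras in Theorem \ref{simple}.
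\end{corollary}
\begin{proof}
Suppose that $U\to V$ has a non-zero kernel in weight less than $n$. By Proposition \ref{Vir}(1), $T$ then generates the simple quotient of $\Vir^{\bc}$, and $(p-1)(q-1)\le n-1$. In Proposition \ref{Vir}(2), applied to $G^+$, the smaller of the two levels is less than $(p-1)(q-1)$. This contradicts the assumption.

So the $u_k$ lift uniquely to an OPE datum. The vectors $X_{p,q}$ lie in the kernel of $M\to V$. This kernel is a proper submodule, so it vanishes in levels at most $n-2$. Hence the datum is admissible, and $V$ is a quotient of the corresponding free algebra. The last assertion follows from Theorem \ref{simple}.
\end{proof}

\begin{remark}
The weights of the generators in the last two rows of Theorem \ref{main} are not those of any $\mathcal W^k(\mathfrak g,f)$, with $\mathfrak g$ a simple Lie algebra and the Dynkin grading. Indeed, by \cite{KW} such a $\mathfrak g$ would have dimension $2n+2$, and the $\mathfrak{sl}_2$-triple of $f$ would have a one-dimensional centralizer. No simple Lie algebra has dimension $12$, and $G_2$ has no such triple.
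\end{remark}

\begin{remark}
For the Bershadsky--Polyakov algebra, the number $c-2-3n^2/x$ is the central charge of the $\mathcal W_3$-algebra related to it by inverse Hamiltonian reduction \cite{AKR}. For $n=5$ this number is $134\pm60\sqrt5$. These are the two irrational central charges at which an algebra $\mathcal W(2,5)$ was found in \cite{BFKNRV,KaW}. For $n=6$ it is $390$. We expect the three algebras to be inverse reductions of algebras of type $\mathcal W(2,5)$ and $\mathcal W(2,6)$, but we do not prove this here.
\end{remark}

\end{document}
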